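# Optimal limits on compressed exponential relaxation in equilibrium glass-forming melts

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulated metallic melts, atoms in weakly connected icosahedra relax as stretched exponentials, while strongly connected ones relax as compressed exponentials with a ballistic wave-vector dependence. Here we derive the limits that detailed balance puts on this coexistence, for Markovian structural dynamics. An exact sum rule shows that a compressed population is always accompanied by a stretched one. We then prove that a compressed population must be rare, and find the optimal power law relating its concentration to its Kohlrausch and wave-vector exponents. The law holds for the self-overlap under arbitrary motion and, in a second form, for the intermediate scattering function when the motion is undirected. For undirected motion we also determine the fastest ballistic decay that can be sustained over a given range of wave-vectors, which is a power of the hyperbolic secant. It is attained in a model that shows the coexistence without stress or convection.

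---

Time correlation functions of viscous liquids are commonly described by the Kohlrausch-Williams-Watts (KWW) law $\exp[-(t/\tau)^\beta]$ with $\beta<1$ [1]. Metallic glasses and soft solids often show $\beta>1$ instead, in many cases together with $\tau\propto q^{-1}$, where $q$ is the wave-vector [2,3]. Theories of this compressed relaxation rely on elastic fields and on interactions between local rearrangements [4–7], and recent experiments associate it with departures from equilibrium [8].

It is therefore remarkable that Wu, Kob, Wang and Xu found compressed relaxation in simulations of the Cu$_{50}$Zr$_{50}$ *melt* [9]. They sorted the centers of icosahedra by their connectivity $k$ at time zero. Small $k$ gave stretched decay, whereas large $k$ gave $\beta>1$ and a relaxation time varying as $q^{-1}$ or more weakly. This was interpreted as convection and sudden yielding of rigid clusters, a picture retained in later work [10]. These studies leave open how many atoms of an equilibrium liquid can behave in this way, how strongly, and over what range of $q$.

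Two general results bear on these questions: Sağlam's inequality for symmetric non-negative matrices [11] and the thermodynamic uncertainty relation of Koyuk and Seifert [12]. The first does not involve the $q$-dependence of the decay, and the second concerns only means and variances. In the following we derive bounds that hold at every $q$ and $t$, contain only measurable quantities, and have optimal exponents.

We consider a tagged atom whose environment $x$ follows an irreducible Markov jump process with equilibrium weights $\pi_x$. The state $x$ may comprise the configuration of the whole sample. A channel $e$ leads from $x$ to $x'$ (possibly equal to $x$) at rate $w_e$, and it is paired with a reverse channel $\bar e$ such that

$$\pi_xw_e=\pi_{x'}w_{\bar e}\equiv\mu_e . \tag{1}$$

In this transition the atom moves by a vector $\boldsymbol\xi_e=-\boldsymbol\xi_{\bar e}$, plus a centered Gaussian kick of variance $2y_e=2y_{\bar e}\ge0$ per component. Between transitions it diffuses with a coefficient $D_x\ge0$. The numbers of states and channels are finite but arbitrary, and enter none of our bounds. The setting includes hopping between inherent structures with any degree of cooperativity, and in particular the coherent motion of clusters.

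We call the motion *undirected* if all $\boldsymbol\xi_e$ vanish. The structure then controls how far the atom moves, but not in which direction. This is the situation in models of fluctuating mobility [13–15].

A *population* $A$ is any set of states, such as those with connectivity $k$. Its concentration is $p=\sum_{x\in A}\pi_x$, and we write $L=\ln(1/p)$. Let $\langle\cdot\rangle_A$ be the equilibrium average conditioned on being in $A$ at time zero. We study the self intermediate scattering function and the self-overlap,

$$F(q,t)=\langle\cos[\mathbf q\cdot\Delta\mathbf r(t)]\rangle_A,\qquad Q(q,t)=\langle e^{-q^2|\Delta\mathbf r(t)|^2/2}\rangle_A . \tag{2}$$

The overlap is the average of $F$ over Gaussian wave-vectors of variance $q^2$ per component. With $\Phi=-\ln F$ or $\Phi=-\ln Q$, we define local exponents by

$$\beta=\frac{\partial\ln\Phi}{\partial\ln t},\qquad z\beta=\frac{\partial\ln\Phi}{\partial\ln q}. \tag{3}$$

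For a normalized KWW decay with $\tau\propto q^{-z}$, these are the usual exponents. Diffusion has $z=2$ and ballistic scaling has $z=1$.

We first show that compression cannot occur alone. It is well known that under detailed balance the average of $F$ over all states is a positive mixture of exponentials, so that it has $\beta\le1$. Suppose this average decays to zero, and divide the states into populations $k$. Put

$$\tau_k=\int_0^\infty F_k\,dt,\qquad \Delta_k=\int_0^\infty tF_k\,dt-\tau_k^2 .$$

For a KWW function $\Delta_k=\tau^2[\tfrac12\Gamma(1+2/\beta)-\Gamma(1+1/\beta)^2]$, which is positive for $\beta<1$ and negative for $\beta>1$. For arbitrary motion one has (see Methods)

$$\sum_kp_k\Delta_k=\sum_kp_k\big\langle|\mathcal T_x-\tau_k|^2\big\rangle_k\ \ge 0, \tag{4}$$

where $\mathcal T_x=\int_0^\infty\langle e^{i\mathbf q\cdot\Delta\mathbf r(t)}\rangle_x\,dt$ refers to the initial state $x$. Thus a population with $\Delta_k<0$ forces another one to have $\Delta_k>0$ at the same wave-vector.

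Our main result limits the size of a compressed population.

**Theorem 1.** *Fix a population and any $q,t>0$ at which $\beta>1$.*

*(a) For undirected motion, the exponents of $F$ satisfy $z\beta<2$ and*

$$p\le F^{\kappa},\qquad \kappa=2(\beta-1)+\frac{2(\beta-1)^2}{2-z\beta}. \tag{5}$$

*(b) For arbitrary motion, the exponents of $Q=e^{-\Phi}$ satisfy*

$$L\ge\frac{\beta^2\Phi^2}{K}-K,\qquad K=\Big(1-\frac{z\beta}2\Big)\Phi+\frac32\ln\Big(1+\frac{z\beta\Phi}3\Big), \tag{6}$$

*with $0<K\le\Phi$. In particular, $p\le Q^{\beta^2-1}$.*

*(c) Both bounds are optimal. For every $\beta>1$ and $0\le z<2/\beta$ there is a sequence of undirected models whose exponents tend to $(\beta,z)$ and for which $\ln p/\ln F\to\kappa$. There is also a sequence of models with these limiting exponents for which the ratio of the two sides of Eq. (6) tends to one.*

Along these sequences the correlator tends to zero. Optimality therefore refers to the exponents, and we do not claim equality at a prescribed value of $F$ or $Q$.

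To compare with earlier bounds, recall that for a symmetric non-negative matrix $S$ and non-negative unit vectors $f,g$, the quantity $\langle f,S^ng\rangle^{1/n}$ is non-decreasing over even $n$ [11]. Applied to undirected motion, this says that $(\sqrt p\,F)^{1/t}$ is non-decreasing, which gives the first term of $\kappa$. The second term is the exact amount by which that exponent falls short, and it diverges as $z\beta\to2$. In the limit $q\to0$, Eq. (5) reduces to the uncertainty relation [12] for the time-integrated diffusivity, with the entropy production replaced by its upper bound $L$.

For ballistic scaling Eq. (5) becomes

$$p\le F^{\,2(\beta-1)/(2-\beta)} . \tag{7}$$

If the compressed decay persists down to $F=0.1$, the limits on the concentration are as follows.

| $\beta$ | Bound on $p$ implied by Ref. [11] | Bound on $p$ from Eq. (7) |
|---|---|---|
| 1.2 | 0.40 | 0.32 |
| 1.5 | 0.10 | 0.01 |
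| 1.8 | 0.025 | $10^{-8}$ |

Conversely, a given population can follow a compressed law only while $F\ge p^{1/\kappa}$. Physically, compression requires that atoms wait for a fairly well defined time before they become mobile. The only resource available for making this delay regular is the free energy $k_BT\,L$ of the selected structure.

We now turn to the range of wave-vectors over which ballistic scaling can persist. In such a range the mean squared displacement grows as $3v^2t^2$, and the correlators collapse onto a function of $X=qvt$.

**Theorem 2.** *Consider undirected motion and a population with $p<1$. Suppose that*

$$\frac{d}{ds}\langle|\Delta\mathbf r(s)|^2\rangle_A\le6v^2(t_0+s)\qquad\text{for }0\le s\le t_2 . \tag{8}$$

*For $0<t_1<t_2$ put $\Lambda=t_2/t_1$ and $\gamma=L/\ln\Lambda$. Then, for every $X>0$,*

$$\frac1{\ln\Lambda}\int_{t_1}^{t_2}\ln F\Big(\frac X{vt},t\Big)\frac{dt}t\ \ge\ -\gamma\ln\cosh\frac X{\sqrt\gamma}-\frac{X^2t_0}{t_1\ln\Lambda}. \tag{9}$$

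*For each $\gamma>0$ there is a sequence of models along which the last term vanishes and equality is approached for all $X$.*

The time $t_0$ allows for an initial diffusive regime. For $t_1\gg t_0$ the theorem says that no ballistic master curve can lie below

$$\mathcal F_\gamma(X)=\big[\cosh(X/\sqrt\gamma)\big]^{-\gamma}. \tag{10}$$

Since $\mathcal F_\gamma\to1$ as $\gamma\to0$, a population of fixed concentration can follow a given decaying master curve only over a bounded range. The Gaussian $e^{-X^2/2}$ of free flight is reached only as $\gamma\to\infty$.

The local exponent of $\mathcal F_\gamma$ at the level $1/e$ is

$$\beta=\gamma\sqrt{1-e^{-2/\gamma}}\ \operatorname{arcosh}\,(e^{1/\gamma}),$$

which takes every value between 1 and 2. For $\gamma=1$ the curve is $1/\cosh(qvt)$ and $\beta\approx1.54$. Sustaining this decay requires $\Lambda\lesssim1/p$, so each decade in $q$ costs one decade in concentration.

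The model that attains Eq. (10) is a diffusivity following the Feller process

$$dD=(v^2-D/t_*)\,dt+\sqrt{2v^2D/\gamma}\;d\mathcal W_t , \tag{11}$$

where $\mathcal W_t$ is a Wiener process. Its solution is known [13,14], as is the ballistic mean squared displacement of particles that start at $D=0$ [15]. What we add is that it is extremal among all reversible mobility landscapes.

The model also displays the coexistence reported in Ref. [9], if one regards small $D$ as the analog of high connectivity (see Supplemental Material). Atoms that start with at least the mean diffusivity have $\beta<1$ at all $q$ and $t$. Atoms that start at $D=0$ have $\beta>1$ at all $q$ and $t$, with $\tau\propto q^{-1}$ for $\tau\ll t_*$. Hence compression and ballistic scaling in a selected population do not by themselves establish convection or stress release.

In summary, detailed balance allows compressed relaxation in an equilibrium melt, but only alongside stretched relaxation, in a limited fraction of the atoms, and down to a limited value of the correlator. These results assume Markovian structural dynamics. They do not cover inertial motion, as the Gaussian decay of an ideal gas shows, and a vibrational amplitude must be divided out before they are applied. Their use for molecular dynamics rests on the observation that the $\alpha$-relaxation is insensitive to the microscopic dynamics [16], which we have not proved, and we have not reanalyzed any simulation data. The bounds do provide tests without adjustable parameters. A violation of Eq. (5) or (9) excludes every undirected model of the above type, while a violation of Eq. (4) or (6) excludes reversible Markovian dynamics altogether.

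## Methods

We write $\langle f,g\rangle=\sum_x\pi_x\bar f_xg_x$ and $\rho(g)$ for the mean of $g$ under a distribution $\rho$. With $a_e=q^2y_e$, define

$$(Hg)_x=\sum_{e:\,x\to x'}w_e\big(g_x-e^{-a_e+i\mathbf q\cdot\boldsymbol\xi_e}g_{x'}\big)+q^2D_xg_x .$$

By Eq. (1), $H$ is Hermitian and non-negative. The Feynman-Kac formula gives $F=\operatorname{Re}\langle1_A,e^{-tH}1\rangle/p$.

*Sum rule.* If the full average decays to zero, then $1$ is orthogonal to the kernel of $H$ and $\mathcal T=H^{-1}1$. Hence

$$\sum_kp_k\int_0^\infty tF_k\,dt=\langle1,H^{-2}1\rangle=\langle\mathcal T,\mathcal T\rangle .$$

Since $\tau_k=\operatorname{Re}\langle\mathcal T_x\rangle_k$, subtracting $\sum_kp_k\tau_k^2$ gives Eq. (4).

*A two-sided entropy inequality.* We compare a reweighted process with the original one in both directions of time, an idea used in Ref. [11]. That argument controls the sum of the two relative entropies. We control their product, after removing the part of the decay that is fixed by the $q$-dependence.

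Let all $\boldsymbol\xi_e=0$. For $f_0\ge0$ (not identically zero) and $g_t>0$, set

$$f_s=e^{-sH}f_0,\qquad g_s=e^{-(t-s)H}g_t,\qquad Z=\langle f_s,g_s\rangle,\qquad E=\langle f_s,Hg_s\rangle/Z .$$

Both $Z$ and $E$ are independent of $s$, and $E=-\partial_t\ln Z$ at fixed end functions. For $0<s<t$ define

$$\rho_x=\frac{\pi_xf_xg_x}Z,\qquad b_e=\frac{\mu_ef_xg_x}Z,\qquad j_e=\frac{\mu_ee^{-a_e}f_xg_{x'}}Z .$$

Then $\dot\rho_x=\sum_{e\text{ from }x}(j_{\bar e}-j_e)$ and $E=\sum_e(b_e-j_e)+q^2\rho(D)$. With $\ell(j,b)=j\ln(j/b)-j+b\ge0$, put

$$W=\int_0^t\Big[q^2\rho(D)+\sum_ea_ej_e\Big]ds,\qquad C=\int_0^t\sum_e\ell(j_e,b_e)\,ds,\qquad\tilde C=\int_0^t\sum_e\ell(j_e,b_{\bar e})\,ds .$$

**Lemma.** *One has $tE-W\le\sqrt{C\tilde C}$, and*

$$C=\rho_t(\ln g_t)-\rho_0(\ln g_0)-W,\qquad\tilde C=\rho_0(\ln f_0)-\rho_t(\ln f_t)-W. \tag{12}$$

*Proof.* The equation for $\dot\rho$ gives

$$\frac d{ds}\rho(\ln g)=\sum_ej_e\ln\frac{g_{x'}}{g_x}+E,\qquad-\frac d{ds}\rho(\ln f)=\sum_ej_e\ln\frac{f_x}{f_{x'}}+E .$$

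Also $j_e/b_e=e^{-a_e}g_{x'}/g_x$ and $j_e/b_{\bar e}=e^{-a_e}f_x/f_{x'}$. Inserting these in $C$ and $\tilde C$ yields Eq. (12).

For the inequality, consider one pair $\{e,\bar e\}$ and write $a=a_e$. Since $j_ej_{\bar e}=e^{-2a}b_eb_{\bar e}$, we can parametrize

$$b_e=me^{h},\quad b_{\bar e}=me^{-h},\quad j_e=me^{-a+u},\quad j_{\bar e}=me^{-a-u}.$$

Let $J=j_e-j_{\bar e}=2me^{-a}\sinh u$. The pair contributes

$$\chi=2me^{-a}\big[e^a\cosh h-(1+a)\cosh u\big]$$

to the integrand of $tE-W$. Its contributions to the integrands of $C$ and $\tilde C$ are $c=\chi+(u-h)J$ and $\tilde c=\chi+(u+h)J$.

We claim that $\chi\le\sqrt{c\tilde c}$. This is clear if $\chi\le0$ or $u=0$. Otherwise $uJ>0$ and

$$c\tilde c-\chi^2=2uJ\Big[\chi-me^{-a}\frac{\sinh u}u(h^2-u^2)\Big].$$

For $|h|\le|u|$ the bracket is positive. For $|h|>|u|$ we use $e^a\ge1+a\ge1$ and the convexity of $s\mapsto\cosh\sqrt s$:

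$$e^a\cosh h-(1+a)\cosh u\ \ge\ \cosh h-\cosh u\ \ge\ \frac{\sinh u}{2u}(h^2-u^2).$$

This proves the claim. Summing over pairs, integrating over $s$ and applying the Cauchy-Schwarz inequality completes the proof. ∎

*Proof of Theorem 1(a).* Take $f_0=1_A/p$ and $g_t=1$, so that $Z=F$ and $tE=\beta\Phi$. Duhamel's formula for $\partial e^{-tH}/\partial(q^2)$ gives $W=q^2\,\partial\Phi/\partial(q^2)=\omega\Phi$, where $\omega=z\beta/2$.

The distribution $\rho_0$ has density $g_0/F$ with respect to $\pi(\cdot|A)$, and $\rho_t$ has density $f_t/F$ with respect to $\pi$. Relative entropies are non-negative, so $\rho_0(\ln g_0)\ge-\Phi$ and $\rho_t(\ln f_t)\ge-\Phi$. Since $\rho_0(\ln f_0)=L$, Eq. (12) gives

$$0\le C\le(1-\omega)\Phi,\qquad\tilde C\le L+(1-\omega)\Phi .$$

Thus $\omega\le1<\beta$, and the Lemma yields

$$(\beta-\omega)^2\Phi^2\le(1-\omega)\Phi\,\big[L+(1-\omega)\Phi\big].$$

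The left side is positive, so $\omega<1$. Rearranging gives

$$\frac L\Phi\ge\frac{(\beta-\omega)^2-(1-\omega)^2}{1-\omega}=\kappa .\qquad∎ \tag{13}$$

*Proof of Theorem 1(b).* It suffices to treat $D_x=y_e=0$. Indeed, diffusion and Gaussian kicks are limits of finite families of jumps obeying Eq. (1). In this limit the law of the state and displacement converges, and the generator applied to a Gaussian converges uniformly. Hence $Q$, $\partial_qQ$ and $\partial_tQ$ converge.

We apply the Lemma to the jump process $(x,\mathbf r)$, which is reversible with respect to $\pi_x\,d^3r$. Here $H$ is minus its generator, so $W=0$. Let $\phi(\mathbf r)\propto e^{-q^2r^2}$ with $\int\phi^2\,d^3r=1$, and take $f_0=1_A\phi/p$ and $g_t=\phi$. The proof of the Lemma is unchanged when the sums include integrals over $\mathbf r$, because $\ln f_s$ and $\ln g_s$ grow at most quadratically and the fluxes have all moments.

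With the midpoint $\mathbf r_m=(\mathbf r_0+\mathbf r_t)/2$ one has

$$\phi(\mathbf r_0)\phi(\mathbf r_t)=\phi(\mathbf r_m)^2\,e^{-q^2|\Delta\mathbf r|^2/2}.$$

Therefore $Z=Q$. The distributions $\rho_0$ and $\rho_t$ are the end-point distributions of paths weighted by this product. Under that weight, $\mathbf r_m$ is independent of $\Delta\mathbf r$ and has density $\phi^2$, while the mean of $q^2|\Delta\mathbf r|^2$ is $q\,\partial_q\Phi=z\beta\Phi$. Consequently

$$\rho_0(r^2)=\rho_t(r^2)=\frac3{4q^2}(1+\eta),\qquad\eta=z\beta\Phi/3,$$

and in particular $\rho_0(\ln\phi)=\rho_t(\ln\phi)$.

Let $R_0$ be the relative entropy of $\rho_0$ with respect to $\pi(\cdot|A)\,\phi^2d^3r$, and $R_t$ that of $\rho_t$ with respect to $\pi\,\phi^2d^3r$. The corresponding densities are $g_0/(\phi Q)$ and $f_t/(\phi Q)$, so Eq. (12) becomes

$$C=\Phi-R_0,\qquad\tilde C=L+\Phi-R_t .$$

Relative entropy can only decrease on passing to the marginal of $\mathbf r$, and a Gaussian maximizes the entropy at fixed second moment. Hence

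$$R_0,\ R_t\ \ge\ \tfrac32[\eta-\ln(1+\eta)]=\Phi-K\ \ge0 .$$

Thus $0\le C\le K$, and the Lemma gives $\beta^2\Phi^2\le K(L+K)$. This implies $K>0$ and Eq. (6). ∎

*Proof of Theorem 2.* We use a trial process that is a slowed copy of the true one, as in derivations of uncertainty relations [12,17,18], and choose a nonlinear time change.

For undirected motion $F=\langle e^{-q^2Y_t}\rangle_A$, where $Y_t=\int_0^tD\,ds+\sum_{\rm jumps}y_e$. Let $P_s$ be the distribution of the state at time $s$, and now let $b_e=P_s(x)w_e$. By Eq. (8),

$$\bar D(s)\equiv P_s(D)+\sum_eb_ey_e\le v^2(t_0+s).$$

The entropy production rate $\sigma(s)=\sum_{\rm pairs}(b_e-b_{\bar e})\ln(b_e/b_{\bar e})$ is minus the time derivative of the relative entropy of $P_s$ with respect to $\pi$. That entropy starts at $L$, so $\int_0^\infty\sigma\,ds\le L$.

Write $b_e=me^h$ and $b_{\bar e}=me^{-h}$ with $h\ge0$. To multiply the current by a factor $\nu\in(0,1]$, choose $j_e=me^u$ and $j_{\bar e}=me^{-u}$ with $\sinh u=\nu\sinh h$. The rates then change by factors between $\nu$ and $1/\nu$. Since $j_e+j_{\bar e}\le b_e+b_{\bar e}$, the mean growth rate of $Y$ does not increase. Concavity of $\operatorname{arsinh}$ gives $u(\nu)\ge\nu h$, whence

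$$\ell(j_e,b_e)+\ell(j_{\bar e},b_{\bar e})=(b_e-b_{\bar e})\int_\nu^1[h-u(\nu')]\,d\nu'\le\frac{(1-\nu)^2}4(b_e-b_{\bar e})\ln\frac{b_e}{b_{\bar e}} .$$

This is the parabolic bound of Ref. [17].

Now set $\Omega=X/\sqrt\gamma$ and

$$\psi(\theta)=\frac{\sinh(\Omega\theta)\cosh[\Omega(1-\theta)]}{\Omega\cosh\Omega},\qquad\psi'(\theta)=\frac{\cosh[\Omega(1-2\theta)]}{\cosh\Omega}\in(0,1],$$

for $0\le\theta\le1$. At time $t\theta$, give the trial process the fluxes $j_e$ built from $P_{t\psi(\theta)}$ with $\nu=\psi'(\theta)$. Its distribution at that time is then $P_{t\psi(\theta)}$.

By Jensen's inequality, $-\ln F$ is at most the trial mean of $q^2Y_t$ plus the relative entropy of the trial paths, which is $\int\sum_e\ell(j_e,b_e)\,ds$. For $q=X/(vt)$ this gives

$$-\ln F\le\frac{X^2t_0}t+\int_0^1\Big[X^2\psi+\frac{(1-\psi')^2}4\,t\,\sigma(t\psi)\Big]d\theta .$$

We average over $\ln t$ and use $\int_{t_1}^{t_2}\sigma(t\psi)\,dt\le L/\psi$. The result is at most

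$$\frac{X^2t_0}{t_1\ln\Lambda}+\gamma\int_0^1\Big[\Omega^2\psi+\frac{(1-\psi')^2}{4\psi}\Big]d\theta .$$

Let $G=\Omega\tanh[\Omega(1-\theta)]$. Then $1-\psi'=2\psi G$ and $G'=G^2-\Omega^2$, so the integrand equals $\psi(\Omega^2+G^2)=G-(\psi G)'$. Since $\psi G$ vanishes at both ends, the integral is $\int_0^1G\,d\theta=\ln\cosh\Omega$. This proves Eq. (9). ∎

## Supplemental Material

We first prove Theorem 1(c), using a ladder of connectivities $k=0,\dots,n$. The connectivity decreases by one at rate $e^{\epsilon}$ and increases by one at rate $e^{-\epsilon}$. Thus $\pi_k\propto e^{-2\epsilon k}$, and the population $A=\{n\}$ has $L=2\epsilon n+O(1)$.

At $k=0$ the atom receives kicks at rate $e^\epsilon$. We let their variance tend to infinity at fixed $n$, so that a kicked atom contributes nothing to $F$, $Q$ or their first derivatives. Let $T$ be the time of the first kick and $S_n(t)=\Pr(T>t)$.

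After symmetrization, minus the generator of the walk killed at $T$ has off-diagonal entries $-1$. Its diagonal entries are $2\cosh\epsilon$, except for $e^\epsilon$ at $k=n$. By Gershgorin's theorem its eigenvalues are at least $\lambda_c=2\cosh\epsilon-2$. For $\lambda=2\cosh\epsilon-2\cosh u$ with $u>0$, solving the backward recurrence gives

$$\langle e^{\lambda T}\rangle_A=\frac{e^{\epsilon(n+1)}\sinh u}{\sinh[(n+2)u]-e^{-\epsilon}\sinh[(n+1)u]}.$$

Hence $n^{-1}\ln\langle e^{\lambda T}\rangle_A\to\epsilon-u$. Take $0<u<\epsilon$ and $t=n\theta$ with $\theta=1/(2\sinh u)$. The Gärtner-Ellis theorem [19] gives

$$-n^{-1}\ln S_n(n\theta)\to I(\theta)=\lambda\theta-(\epsilon-u),\qquad I'(\theta)=\lambda .$$

The passage time of a birth-death chain started at its reflecting end is a sum of independent exponential times, and so has a log-concave density [20]. Therefore $-\ln S_n$ is convex, and its derivatives converge as well: $-n^{-1}t\,\partial_t\ln S_n\to\lambda\theta$.

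Now put $u=\zeta\epsilon$ with $0<\zeta<1$, and let $\epsilon\to0$ after $n\to\infty$. Then $I\sim\epsilon(1-\zeta)^2/(2\zeta)$ and $\lambda\theta\sim\epsilon(1-\zeta^2)/(2\zeta)$, so that

$$\frac{\lambda\theta}I\to M=\frac{1+\zeta}{1-\zeta},\qquad\frac L{nI}\to M^2-1 . \tag{S1}$$

Any $M>1$ can be obtained in this way. Fix $\omega\in[0,1)$.

For Eq. (5), give all states the same diffusivity $D$, with $q^2D\theta=I\omega/(1-\omega)$. Then $F=e^{-q^2Dt}S_n$, and Eq. (S1) yields

$$\frac{z\beta}2\to\omega,\qquad\beta\to\omega+(1-\omega)M,\qquad\frac L\Phi\to(1-\omega)(M^2-1).$$

This is equality in Eq. (13), and $M$ can be chosen to give any $\beta>1$.

For Eq. (6), set $D=0$. Let the step $n\to n-1$ displace the atom by $\boldsymbol\xi$, with $q^2\xi^2/2=nI\omega/(1-\omega)$. Then

$$Q=e^{-q^2\xi^2/2}S_n(t)+\big(1-e^{-q^2\xi^2/2}\big)\Pr(k_t=n,\ T>t).$$

Choose $M$ with $(1-\omega)M>1$. For small $\epsilon$ one has $I/(1-\omega)<\lambda\theta<\lambda_c\theta$. The second term and its first derivatives are at most $e^{-\lambda_ct}$ times a power of $n$, and so are negligible. It follows that

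$$\frac{z\beta}2\to\omega,\qquad\beta\to(1-\omega)M,\qquad\frac K\Phi\to1-\omega,\qquad\frac L\Phi\to\frac{\beta^2}{1-\omega}-(1-\omega).$$

This is equality in Eq. (6), again for any $\beta>1$. In both cases a diagonal sequence of the three limits gives the required models.

We next treat the model of Eq. (11). It is reversible with respect to a gamma distribution of shape $\gamma$ and mean $v^2t_*$. For an atom with initial diffusivity $D_0$, the Feynman-Kac equation is solved by [14]

$$\Phi=\gamma\ln U(t)+D_0B(t),\qquad B=\frac{\gamma\dot U}{v^2U},\qquad U=e^{-t/2t_*}\Big[\cosh\Omega_*t+\frac{\sinh\Omega_*t}{2\Omega_*t_*}\Big],$$

where $\Omega_*^2=1/(4t_*^2)+q^2v^2/\gamma$. Here $B(0)=0$ and $\dot B=q^2-B/t_*-v^2B^2/\gamma>0$, so $0\le B\le q^2t$. Differentiating twice gives

$$\ddot\Phi=\dot B\,\big[v^2-D_0\,(1/t_*+2v^2B/\gamma)\big].$$

Thus $\Phi$ is strictly concave for $D_0\ge v^2t_*$ and strictly convex for $D_0=0$. Since $\Phi(0)=0$, these two cases have $\beta<1$ and $\beta>1$ respectively, as stated in the main text.

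To show that Theorem 2 is optimal, take $A=\{D<v^2t_0\}$ and let $t_*/t_0\to\infty$. The drift of $D$ is at most $v^2$, so Eq. (8) holds. The concentration is $p\sim(\gamma t_0/t_*)^\gamma/\Gamma(\gamma+1)$. With $N=\ln(t_*/t_0)$, choose $t_1=Nt_0$ and $t_2=t_*/N$. Then $L/\ln\Lambda\to\gamma$, and the last term of Eq. (9) vanishes.

At fixed $X=qvt$, uniformly over this window, we have $D_0B\le X^2/N\to0$ and $U\to\cosh(X/\sqrt\gamma)$. Hence $F\to\mathcal F_\gamma(X)$ for every $X$, which is equality in Eq. (9).

Finally, Eq. (11) is a limit of the finite models considered in the main text. Take $D=i\delta$ with $i=0,1,\dots,i_{\max}$, upward rate $(v^2/\delta)(1+i/\gamma)$ for $i<i_{\max}$, and downward rate $i\,[v^2/(\gamma\delta)+1/t_*]$. These chains are reversible and have drift at most $v^2$, so they satisfy Eq. (8). They converge to Eq. (11) as $\delta\to0$ and $i_{\max}\delta\to\infty$.

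## References

[1] P. G. Debenedetti and F. H. Stillinger, Nature **410**, 259 (2001).

[2] B. Ruta *et al.*, Phys. Rev. Lett. **109**, 165701 (2012).

[3] L. Cipelletti, S. Manley, R. C. Ball, and D. A. Weitz, Phys. Rev. Lett. **84**, 2275 (2000).

[4] J.-P. Bouchaud and E. Pitard, Eur. Phys. J. E **6**, 231 (2001).

[5] E. E. Ferrero, K. Martens, and J.-L. Barrat, Phys. Rev. Lett. **113**, 248301 (2014).

[6] K. Trachenko and A. Zaccone, J. Phys.: Condens. Matter **33**, 315101 (2021); A. Zaccone *et al.*, arXiv:2608.20917.

[7] Z. Cao and P. G. Wolynes, arXiv:2610.19602.

[8] T. Böhmer *et al.*, arXiv:2610.02426.

[9] Z. W. Wu, W. Kob, W.-H. Wang, and L. Xu, Nat. Commun. **9**, 5334 (2018); arXiv:1808.04084.

[10] X.-J. Zhou, F. Yang, X.-D. Yang, L. Ma, and Z.-W. Wu, arXiv:2503.09278.

[11] M. Sağlam, *Near log-convexity of measured heat in (discrete) time and consequences*, arXiv:1808.06717.

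[12] T. Koyuk and U. Seifert, Phys. Rev. Lett. **125**, 260604 (2020).

[13] A. V. Chechkin, F. Seno, R. Metzler, and I. M. Sokolov, Phys. Rev. X **7**, 021002 (2017).

[14] Y. Lanoiselée and D. S. Grebenkov, J. Phys. A **51**, 145602 (2018).

[15] V. Sposini, A. V. Chechkin, F. Seno, G. Pagnini, and R. Metzler, New J. Phys. **20**, 043044 (2018).

[16] T. Gleim, W. Kob, and K. Binder, Phys. Rev. Lett. **81**, 4404 (1998).

[17] T. R. Gingrich, J. M. Horowitz, N. Perunov, and J. L. England, Phys. Rev. Lett. **116**, 120601 (2016).

[18] K. Liu, Z. Gong, and M. Ueda, Phys. Rev. Lett. **125**, 140602 (2020).

[19] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Sec. 2.3.

[20] J. Keilson, J. Appl. Probab. **8**, 391 (1971).
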